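\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[letterpaper,textwidth=6.2in,textheight=8.6in,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\defeq}{\mathrel{:=}}

\begin{document}

\title[Polynomial projections and curved Furstenberg sets]
 {Exceptional Parameters of Polynomial Projections\\
  and Curved Furstenberg Sets over Local Fields}
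\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal E$ be an analytic set of polynomial maps $F\to F^n$ of
degree at most $d$, where $F$ is a non-archimedean local field, and let
$S$ be the supremum of the Hausdorff dimensions of its evaluation images.
For $F=\Q_p$, Lou proved that the parameters with image dimension at
most $\sigma<S$ form a set of dimension at most $1-(S-\sigma)/(dn)$.
Over every $F$, we replace the denominator $dn$ by
$(1+\frac12+\dots+\frac1d)S$. Thus the target dimension disappears, and
the dependence on the degree becomes logarithmic. This follows from a
stronger nonlinear inequality. Examples show that the new denominator
is optimal up to a factor $2(1+\ln d)$, and that for $d=1$ it is exactly
optimal over every $F$ other than $\Q_p$. We also determine the sharp
threshold $S/(d+1)$ below which the exceptional set has dimension zero.
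Finally, we extend Lou's curved Kakeya theorem to sets that contain
only a fractal part of each curve, again with a logarithmic dependence
on the degree.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:introduction}

This article concerns a question about families of polynomial curves.
Suppose that the values of the curves at one parameter form a set of
dimension $S$. For how many parameters can the values form a much smaller
set? Lou \cite{Lou} recently bounded the dimension of these parameters
over $\Q_p$, and proved a curved Kakeya theorem by the same method. The
method combines Dhar's finite-ring Kakeya estimate \cite{DharSet} with
Nadjimzadah's lifting of polynomial curves to lines \cite{Nadjimzadah}.
A curve of degree $d$ in $n$ dimensions lifts to a line in $dn$
dimensions, and the number $dn$ appears in the resulting bound. We
remove the factor $n$, in favor of $S$, and reduce the factor $d$ to a
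logarithm.

Throughout, $F$ is a non-archimedean local field of any characteristic,
with ring of integers $\OO$, uniformizer $\pi$, and residue field of size
$q$. We take $|\pi|=q^{-1}$ and use the maximum norm on $F^n$, so that
its Hausdorff dimension is $\dimH F^n=n$. We write $\log$ for the
logarithm to base $q$, and put
\begin{equation*}
 L_d\defeq1+\frac12+\dots+\frac1d\leq1+\ln d .
\end{equation*}

\subsection*{Polynomial projections and exceptional parameters}
For integers $n,d\geq1$ and $r\in F$, let
\begin{equation*}
 P_r:(F^n)^{d+1}\longrightarrow F^n,\qquad
 P_r(v_0,\dots,v_d)\defeq\sum_{j=0}^dr^jv_j .
\end{equation*}
The scalar weights allowed in \cite{Lou} can be absorbed into the
coefficient set, so we omit them. For a nonempty set
$\mathcal E\subset(F^n)^{d+1}$, write
\begin{equation*}
 S_*\defeq\sup_{r\in F}\dimH P_r(\mathcal E),\qquad
 \Exc_\sigma(\mathcal E)\defeq\{r\in F:\dimH P_r(\mathcal E)\leq\sigma\}.
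\end{equation*}
Suppose that $\mathcal E$ is analytic in the sense of descriptive set
theory, for instance Borel. For $F=\Q_p$, Lou
\cite[Theorem~1.2 and Corollary~1.3]{Lou} proved that
\begin{equation}\label{eq:lou}
 \dimH\Exc_\sigma(\mathcal E)\leq1-\frac{S_*-\sigma}{dn}
 \qquad(0\leq\sigma<S_*).
\end{equation}
Our main result is expressed through the function
\begin{equation*}
 \kappa_d(\alpha)\defeq\prod_{j=1}^d\frac{j\alpha}{1+(j-1)\alpha},
\end{equation*}
which is an increasing homeomorphism of $[0,1]$.

\begin{theorem}[Exceptional parameters of polynomial projections]
\label{thm:main}
Let $\mathcal E\subset(F^n)^{d+1}$ be nonempty and analytic, let
$0\leq\sigma<S_*$, and put $\alpha\defeq\dimH\Exc_\sigma(\mathcal E)$.
If $\alpha>0$, then
\begin{equation}\label{eq:main}
 \frac{\sigma}{S_*}\geq\max\Bigl\{\kappa_d(\alpha),\ \frac1{d+1}\Bigr\}.
\end{equation}
\end{theorem}

Since $\kappa_d(1/2)=1/(d+1)$, the first term is the larger one exactly
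when $\alpha>1/2$. The following explicit consequences can be compared
directly with \eqref{eq:lou}.

\begin{corollary}[Explicit exceptional-set bounds]
\label{cor:explicit}
Under the same hypotheses on $\mathcal E$ and $\sigma$,
\begin{equation}\label{eq:linear}
 \dimH\Exc_\sigma(\mathcal E)\leq1-\frac{S_*-\sigma}{L_dS_*}.
\end{equation}
If $\sigma>0$, then also
\begin{equation}\label{eq:nonlinear}
 \dimH\Exc_\sigma(\mathcal E)\leq\frac{L_d}{L_d+\ln(S_*/\sigma)}.
\end{equation}
If $\sigma<S_*/(d+1)$, then $\dimH\Exc_\sigma(\mathcal E)=0$.
\end{corollary}

We have $L_d\leq d$ and $S_*\leq n$. Hence \eqref{eq:linear} is strictly
stronger than \eqref{eq:lou}, except when $d=1$ and $S_*=n$, where the
two agree. For $d=1$, the bound is simply $\sigma/S_*$. Letting $\sigma$
increase to $S_*$ along a sequence also shows that
$\dimH P_r(\mathcal E)=S_*$ for Haar-almost every $r$, over every $F$.
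The next proposition limits any further improvement.

\begin{proposition}[Sharpness]
\label{prop:sharpness}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] Suppose that $F$ has a closed subfield of index $m\geq2$, and
put $\sigma=n(1-1/m)$. There is a closed set $\mathcal E\subset(F^n)^2$
with $S_*=n$ and $\dimH\Exc_\sigma(\mathcal E)=\sigma/S_*$.
\item[(b)] Let $F=\Q_p$, $d\geq1$, and $0<\alpha<1$, and put
$\sigma=n\bigl(\frac1{d+1}+\frac{d\alpha}2\bigr)$. There is a compact set
$\mathcal E\subset(\Q_p^n)^{d+1}$ with $S_*=n$ and
$\dimH\Exc_\sigma(\mathcal E)\geq\alpha$.
\end{enumerate}
\end{proposition}

Part (a) applies to every $F$ other than the fields $\Q_p$. Over these
$F$, the constant $L_d$ in \eqref{eq:linear} cannot be replaced by a number
below $1$, so it is optimal for $d=1$. Over $\Q_p$, the linear examples in
part (b) show that it cannot be replaced by a number below $1/2$. Taking
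$\alpha$ small in part (b) shows that the threshold $S_*/(d+1)$ is sharp
for all $d$ and $n$.

More is known for scalar families. When $F=\Q_p$ and $n=d=1$, Shen
\cite[Theorem~1.4]{Shen} obtained the sharp bound
$\max\{2\sigma-\dimH\mathcal E,0\}$ for Borel sets, which is stronger than
ours in that case. Johnsrude and Lin \cite{JL} proved an
almost-everywhere projection theorem over $\Q_p$ that covers $n=1$ and
$p>d+1$. Over $\mathbb R$, Zahl \cite{Zahl} proved a Kaufman-type
exceptional-set estimate for scalar families of any degree. For
vector-valued families over $\Q_p$, we know of no earlier improvement
of \eqref{eq:lou}.

It is natural to ask whether the bound $\sigma/S_*$ holds in every
degree, since the exponents in the finite-field estimates of Ellenberg,
Oberlin, and Tao \cite{EOT} do not depend on the degree of the curves. We
have not been able to prove or disprove this for $d\geq2$; see
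Remark~\ref{rem:open}.

\subsection*{Curved Kakeya and Furstenberg sets}
The \emph{leading direction} of a polynomial map $F\to F^n$ of degree $d$
is the class in $\PP^{n-1}(F)$ of its coefficient of $t^d$. Lou
\cite[Theorem~1.1]{Lou} proved that a subset of $\Q_p^n$ has dimension at
least $\dimH V+1$ if it contains the image of $\Z_p$ under such a map for
every leading direction in $V$. We allow the set to contain only a
fractal part of each curve. This part may depend on the curve, and no
measurability is required.

\begin{theorem}[Curved Furstenberg sets]
\label{thm:furstenberg}
Suppose that the characteristic of $F$ does not divide $d$. Let
$V\subset\PP^{n-1}(F)$ be nonempty, let $E\subset F^n$, and let
$0<\alpha\leq1$. Assume that each $\omega\in V$ is the leading direction
of a polynomial map $\gamma_\omega$ of degree $d$ with
$\dimH\gamma_\omega^{-1}(E)\geq\alpha$. Then
\begin{equation*}
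 \dimH E\geq\dimH V+\alpha
 -\bigl(\lceil\dimH V\rceil+1\bigr)L_d(1-\alpha).
\end{equation*}
\end{theorem}

The case $\alpha=1$ contains Lou's theorem, with $\Z_p$ replaced by
arbitrary parameter sets of dimension one. The condition on the
characteristic cannot be omitted: in characteristic $p$, the image of
$t\mapsto t^p$ has dimension $1/p$.

\subsection*{Proof strategy and organization}
At a single scale, the exponent $dn$ cannot be improved. Indeed, the maps
$r\mapsto r^dv$, $v\in\OO^n$, have an image of measure $|r|^{dn}$ at the
parameter $r$. An improvement of \eqref{eq:lou} must therefore use that a
parameter set of positive dimension is spread out at all intermediate
scales.

We use two observations. First, on a parameter ball of radius
$\delta^{1/(j+1)}$, an integral polynomial agrees to accuracy $\delta$
with a polynomial of degree at most $j$. Between the parameter scales
$\delta^{1/j}$ and $\delta^{1/(j+1)}$, it is therefore enough to lift in
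degree $j$. This range is a proportion $1/(j(j+1))$ of all scales, so the
losses add up to a harmonic sum. The idea is in the spirit of multiscale
linearization, as in Keleti and Shmerkin \cite{KS}, but uses Taylor
approximations of every order.

Second, we take many independent copies of a random polynomial, evaluate
them at the same parameter, and apply a random linear map. The target
dimension per copy then becomes a rational parameter that we may choose
freely. This removes $n$. Choosing this parameter separately for each
$j$ gives the function $\kappa_d$.

Section~\ref{sec:preliminaries} contains the finite-ring input.
Section~\ref{sec:moments} proves a moment inequality that does not
involve the target dimension. Section~\ref{sec:projections} iterates it
and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:explicit}.
Section~\ref{sec:furstenberg} gives an entropy form of the first
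observation and proves Theorem~\ref{thm:furstenberg}.
Section~\ref{sec:examples} constructs the examples.

\section{Finite-ring and measure-theoretic preliminaries}
\label{sec:preliminaries}

The aim of this section is a maximal inequality for polynomial graphs
over the residue rings of $\OO$. We claim no novelty for it. The line
estimate rests on Arsovski's method \cite{Arsovski}, which Salvatore
\cite{Salvatore} carried to positive characteristic using Lubin--Tate
torsion points. Set and maximal estimates over $\Z/p^a\Z$ are due to Dhar
\cite{DharSet,DharMax}. Since we need the correct density exponent over
every $F$, we include a short proof by a determinant.

\subsection*{Notation and standard facts}
Put $\RR_a\defeq\OO/\pi^a\OO$, and write $[x]_a$ for reduction modulo
$\pi^a$. A \emph{ball of depth} $e\geq0$ is a coset of $\pi^e\OO^n$ in
$\OO^n$. Haar measure on $\OO$ has total mass one and is written $dt$ or
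$|B|$. A polynomial map is \emph{integral} if its coefficients lie in
$\OO^n$.

A Borel probability measure on $\OO^n$ is \emph{$s$-Frostman} with
constant $C_0$ if every ball of depth $e$ has mass at most $C_0q^{-se}$.
The content $\HH^s_\infty(A)$ is the infimum of $\sum_iq^{-se_i}$ over
covers of $A$ by balls of depths $e_i$. It is countably subadditive, and
it is positive when $\dimH A>s$. We use the following facts.
\begin{enumerate}
\item[(F1)] A compact set $K\subset\OO^n$ with $\HH^s_\infty(K)>0$
carries an $s$-Frostman measure with constant $1/\HH^s_\infty(K)$. An
analytic subset of $\OO^n$ of dimension greater than $s$ contains such a
compact set \cite[Section~3.1 and Appendix~B]{BP}.
\item[(F2)] If $A$ is analytic and $P$ is continuous, then every Borel
probability measure carried by $P(A)$ is the image of one carried by $A$.
This follows from the Jankov--von Neumann theorem
\cite[Theorem~18.1]{Kechris}.
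\item[(F3)] If $A\subset F^n$ is nonempty and $U\subset F$ is nonempty
and open, then $\dimH(A\times U)=\dimH A+1$. The proof in
\cite[Lemma~2.4]{Lou} applies with $p$ replaced by $q$.
\end{enumerate}

\subsection*{Lines and polynomial graphs}
The first lemma says that lines which start far apart have few
coincidences.

\begin{lemma}[Coincidences among lines]
\label{lem:coincidences}
Let $a,m\geq1$ and $0\leq b\leq a$. Let $\ell_i(t)=x_i+tu_i$,
$1\leq i\leq J$, where $x_i,u_i\in\RR_a^m$ and the $x_i$ are distinct
modulo $\pi^b$. Put $c_t\defeq J-\#\{\ell_1(t),\dots,\ell_J(t)\}$. Then
\begin{equation*}
 \sum_{t\in\RR_a}c_t\leq Jmbq^b .
\end{equation*}
\end{lemma}

\begin{proof}
If $b=0$, then $J\leq1$ and there is nothing to prove. Let $b\geq1$.

We recall the following results of Lubin and Tate \cite{LT}. There is a
commutative formal group law $\oplus$ over $\OO$ on which $\OO$ acts by
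endomorphisms $\phi_u\in Y\OO[[Y]]$, with $\phi_\pi(Y)=\pi Y+Y^q$. For
each $a\geq1$, its $\pi^a$-torsion points form a free $\RR_a$-module of
rank one. Any generator $z$ of this module is a uniformizer of $F(z)$,
and $F(z)/F$ is totally ramified of degree $(q-1)q^{a-1}$.

Fix a generator $z$. Let $\OO'$ be the ring of integers of $F(z)$, and
let $w$ be its valuation, with $w(z)=1$. For $x\in\RR_a$, put
$z_x\defeq\phi_x(z)$. If $x$ has valuation $h<a$, then $z_x$ generates
the $\pi^{a-h}$-torsion, so $w(z_x)=q^h$. The formal difference of $X$ and
$Y$ equals $X-Y$ times a unit of $\OO[[X,Y]]$. Hence
\begin{equation*}
 w(z_x-z_y)=q^h\qquad\text{if $x-y$ has valuation $h<a$.}
\end{equation*}

Choose representatives $\mathcal C\subset\RR_a$ of the classes modulo
$\pi^b$, and set
\begin{equation*}
 G_x(X)\defeq\prod_{c\in\mathcal C,\ [c]_b\neq[x]_b}(X-z_c).
\end{equation*}
If $[y]_b=[x]_b$, then $G_x(z_y)$ has valuation
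\begin{equation*}
 w_0\defeq\sum_{h=0}^{b-1}(q^{b-h}-q^{b-h-1})q^h\leq bq^b .
\end{equation*}
If $[y]_b\neq[x]_b$, then $G_x(z_y)$ is obtained from $G_y(z_y)$ by
replacing one factor of valuation less than $q^b$ with one of valuation
at least $q^b$. Its valuation is therefore greater than $w_0$.

Lift the slopes $u_i$ to $\OO^m$, and define
\begin{equation*}
 \Delta(Y)\defeq\det\Bigl(\prod_{\nu=1}^m
 G_{x_{l,\nu}}\bigl(z_{x_{i,\nu}}\oplus\phi_{u_{i,\nu}}(Y)\bigr)
 \Bigr)_{1\leq i,l\leq J}\in\OO'[[Y]].
\end{equation*}
At $Y=0$, the diagonal entries have valuation $mw_0$ and all other
entries have larger valuation. Thus $w(\Delta(0))=Jmw_0$.

At $Y=z_t$, row $i$ depends only on $\ell_i(t)$, because
$z_x\oplus\phi_u(z_t)=z_{x+tu}$. If $\ell_i(t)=\ell_{i'}(t)$, the
difference of rows $i$ and $i'$ is therefore divisible by $Y-z_t$ in
$\OO'[[Y]]$. Row subtractions show that $(Y-z_t)^{c_t}$ divides $\Delta$.
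The elements $Y-z_t$ are pairwise non-associate primes of $\OO'[[Y]]$, so
$\prod_t(Y-z_t)^{c_t}$ divides $\Delta$. Setting $Y=0$ and using
$w(z_t)\geq1$ gives $\sum_tc_t\leq Jmw_0$.
\end{proof}

We pass from lines to polynomials by the lift of Nadjimzadah
\cite{Nadjimzadah}, as in \cite[Lemma~7.3]{Lou}.

\begin{lemma}[Sets meeting many polynomial graphs]
\label{lem:set}
Let $a,j,n\geq1$, $m\defeq jn$, $0<\mu\leq1$, and
$A\subset\RR_a\times\RR_a^n$. Suppose that $J$ polynomial maps
$\RR_a\to\RR_a^n$ of degree at most $j$ have distinct values at $0$, and
that each of their graphs has at least $\mu q^a$ points in $A$. Then
\begin{equation*}
 \#A\geq\tfrac12(2qma)^{-m}\mu^{m+1}Jq^a .
\end{equation*}
\end{lemma}

\begin{proof}
First let $j=1$. Take the largest integer $b\geq0$ with
$q^b\leq\mu q^a/(2ma)$, or take $b=0$ if there is none. In both cases,
\begin{equation*}
 b\leq a,\qquad mbq^b\leq\tfrac12\mu q^a,\qquad q^{b-a}\geq\mu/(2qma).
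\end{equation*}
Select $J'\geq Jq^{m(b-a)}$ of the lines whose values at $0$ are distinct
modulo $\pi^b$, and define $c_t$ for this subfamily. At a parameter $t$,
at most $\#\{x:(t,x)\in A\}+c_t$ selected lines meet $A$. Summing over
$t$ and using Lemma~\ref{lem:coincidences}, we get
$J'\mu q^a\leq\#A+\frac12J'\mu q^a$. This proves the case $j=1$.

For general $j$, put
\begin{equation*}
 \widetilde A\defeq\Bigl\{(t,y_0,\dots,y_{j-1})\in\RR_a\times\RR_a^{m}:
 \Bigl(t,\sum_{i=0}^{j-1}t^iy_i\Bigr)\in A\Bigr\}.
\end{equation*}
Solving for $y_0$ shows that $\#\widetilde A=q^{a(m-n)}\#A$. Let
$f(t)=\sum_{i=0}^jv_it^i$ be one of the given maps. Choose
$x_1,\dots,x_{j-1}\in\RR_a^n$ freely, and set $x_0=v_0$ and $x_j=0$. The
line with components
\begin{equation*}
 y_i(t)\defeq x_i+t(v_{i+1}-x_{i+1}),\qquad0\leq i<j,
\end{equation*}
satisfies $\sum_it^iy_i(t)=f(t)$. We obtain $Jq^{a(m-n)}$ lines with
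distinct values at $0$, each having at least $\mu q^a$ points in
$\widetilde A$. Apply the linear case in dimension $m$ and divide by
$q^{a(m-n)}$.
\end{proof}

\subsection*{The maximal inequality}
For $\varphi:\RR_a\times\RR_a^n\to[0,\infty)$ and $y\in\RR_a^n$, let
\begin{equation*}
 \mathcal M\varphi(y)\defeq\max_{\deg f\leq j,\ f(0)=y}
 q^{-a}\sum_{t\in\RR_a}\varphi(t,f(t)).
\end{equation*}
The next deduction is the usual level-set argument; compare
\cite[Lemma~4.3]{Lou}.

\begin{lemma}[Maximal inequality for polynomial graphs]
\label{lem:maximal}
Let $\rho\defeq jn+1$. There is $C=C(q,\rho)$ such that
\begin{equation*}
 \sum_y\mathcal M\varphi(y)^\rho
 \leq Ca^{2\rho}q^{-a}\sum_{t,x}\varphi(t,x)^\rho .
\end{equation*}
\end{lemma}

\begin{proof}
All norms refer to counting measure. By Lemma~\ref{lem:set},
\begin{equation*}
 \#\{y:\mathcal M\one_A(y)\geq\mu\}\leq Ca^{\rho-1}\mu^{-\rho}q^{-a}\#A .
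\end{equation*}
The nonzero values of $\mathcal M\one_A$ lie in $[q^{-a},1]$. Summing
over $\mu=q^{-i}$, $1\leq i\leq a$, gives
$\|\mathcal M\one_A\|_\rho\leq Ca(q^{-a}\#A)^{1/\rho}$.

Now suppose that $\|\varphi\|_\rho=1$. The sets
$A_i\defeq\{q^{-i}<\varphi\leq q^{1-i}\}$ have at most $q^{i\rho}$
elements, and $\varphi\leq q^{-a}+\sum_{i=1}^aq^{1-i}\one_{A_i}$. By
sublinearity,
\begin{equation*}
 \|\mathcal M\varphi\|_\rho\leq q^{-a+an/\rho}+Ca^2q^{-a/\rho}.
\end{equation*}
The first term is at most $q^{-a/\rho}$, since $\rho\geq n+1$.
\end{proof}

\section{A moment inequality independent of the target dimension}
\label{sec:moments}

In this section, we first dualize the maximal inequality and then remove
its dependence on $n$. Fix $0<\tau\leq1$. For a random vector $X$ with
entries in $\OO$ and an integer $a\geq0$, define
\begin{equation*}
 Q_a(X)\defeq\sum_x\Pr([X]_a=x)^{1+\tau}.
\end{equation*}
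This moment is multiplicative over independent components. Also,
$Q_a(X)\leq Q_a(\Xi X)$ for every matrix $\Xi$ over $\OO$, because
$[\Xi X]_a$ is a function of $[X]_a$.

\begin{lemma}[The dual estimate]
\label{lem:dual}
Let $f$ be a random integral polynomial map into $F^m$ of degree at most
$j$, and let $\tau=1/(jm)$. There is $C=C(q,\tau)$ such that, for all
$a\geq0$,
\begin{equation*}
 \int_\OO Q_a(f(t))\,dt\leq C(a+1)^4Q_a(f(0)).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $a\geq1$ and reduce modulo $\pi^a$. Denote the
integral by $I$, and put $\varphi(t,x)\defeq\Pr(f(t)=x)^\tau$. The
exponent $\rho=jm+1$ is conjugate to $1+\tau$, and $\tau\rho=1+\tau$.
Thus $I=q^{-a}\sum\varphi^\rho$. H\"older's inequality and
Lemma~\ref{lem:maximal} give
\begin{equation*}
 I=\EE\Bigl[q^{-a}\sum_t\varphi(t,f(t))\Bigr]
 \leq\sum_y\Pr(f(0)=y)\,\mathcal M\varphi(y)
 \leq Q_a(f(0))^{1/(1+\tau)}(Ca^{2\rho}I)^{1/\rho}.
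\end{equation*}
Hence $I\leq(Ca^{2\rho})^\tau Q_a(f(0))$, and $2\rho\tau\leq4$.
\end{proof}

The next lemma is the ultrametric form of the projection estimate for
moments of Hunt and Kaloshin \cite{HK}.

\begin{lemma}[Random linear maps]
\label{lem:random}
Let $X$ be a random vector in $\OO^M$, and let $d\Xi$ be the Haar
probability measure on $m\times M$ matrices over $\OO$. Then
\begin{equation*}
 \int Q_a(\Xi X)\,d\Xi\leq\sum_{b=0}^aq^{-\tau m(a-b)}Q_b(X).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $X$. For $x,y\in\OO^M$, let $b\leq a$ be largest
with $[x]_b=[y]_b$. The matrices with $[\Xi x]_a=[\Xi y]_a$ then have
measure $q^{-m(a-b)}$. By Jensen's inequality,
\begin{align*}
 \int Q_a(\Xi X)\,d\Xi
 &=\iint\nu\{y:[\Xi y]_a=[\Xi x]_a\}^\tau\,d\Xi\,d\nu(x)\\
 &\leq\int\Bigl(\sum_{b=0}^aq^{-m(a-b)}\nu\{y:[y]_b=[x]_b\}\Bigr)^\tau
 d\nu(x).
\end{align*}
The function $u\mapsto u^\tau$ is subadditive, and the claim follows.
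\end{proof}

\begin{proposition}[Moments of every order]
\label{prop:moments}
Suppose that $1/(j\tau)$ is a positive integer. There is $C=C(q,\tau)$
with the following property. For all integers $n,N\geq1$ and $a\geq0$,
and every random integral polynomial map $f$ into $F^n$ of degree at most
$j$,
\begin{equation*}
 q^{a/j}\int_\OO Q_a(f(t))^N\,dt
 \leq C(a+1)^5\max_{0\leq b\leq a}q^{b/j}Q_b(f(0))^N .
\end{equation*}
\end{proposition}

\begin{proof}
Let $\mathbf f$ be the map into $F^{nN}$ formed by $N$ independent copies
of $f$, and put $m\defeq1/(j\tau)$. For each $m\times nN$ matrix $\Xi$
over $\OO$, we have
\begin{equation*}
 Q_a(f(t))^N=Q_a(\mathbf f(t))\leq Q_a(\Xi\mathbf f(t)).
\end{equation*}
Lemma~\ref{lem:dual} applies to $\Xi\mathbf f$, and gives
\begin{equation*}
 \int_\OO Q_a(f(t))^N\,dt\leq C(a+1)^4Q_a(\Xi\mathbf f(0)).
\end{equation*}
Now integrate in $\Xi$. Since $\tau m=1/j$, Lemma~\ref{lem:random} bounds
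the average of $Q_a(\Xi\mathbf f(0))$ by
$\sum_{b\leq a}q^{-(a-b)/j}Q_b(f(0))^N$.
\end{proof}

\section{Local degrees and the projection theorem}
\label{sec:projections}

We now prove Theorem~\ref{thm:main}. We first place the exceptional
parameters in a Borel set defined by small-ball masses. We then show that
Frostman measures give this set no mass, treating the two terms in
\eqref{eq:main} separately.

Let $f$ be a random integral polynomial map into $F^n$ of degree at most
$d$, and let $\beta>0$. For $r\in\OO$, call a ball $B\subset\OO^n$ of
depth $k$ \emph{heavy} if $\Pr(f(r)\in B)>q^{-\beta k}$. Let $K_k(r)$ be
the union of the heavy balls of depth $k$, and put
\begin{equation*}
 m_k(r)\defeq\Pr\bigl(f(r)\in K_k(r)\bigr),\qquad
 Z_\beta\defeq\Bigl\{r\in\OO:\sum_km_k(r)=\infty\Bigr\}.
\end{equation*}
Each $m_k$ is locally constant, so $Z_\beta$ is Borel.

\begin{lemma}[Heavy balls and dimension]
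\label{lem:heavy}
If $r\in\OO\setminus Z_\beta$ and $f(r)\in A$ almost surely, then
$\dimH A\geq\beta$.
\end{lemma}

\begin{proof}
Choose $k_0$ with $\sum_{k\geq k_0}m_k(r)\leq1/2$. In any cover of
$A\cap\OO^n$ by balls of depths $k_i\geq k_0$, the balls that are not
heavy carry mass at least $1/2$. Thus $\sum_iq^{-\beta k_i}\geq1/2$.
\end{proof}

\subsection*{Iteration over the local degree}
The following proposition is the main step of the article.

\begin{proposition}[The multiscale estimate]
\label{prop:multiscale}
Let $S>0$ and $0<\alpha\leq1$ be rational. Suppose that the law of $f(0)$
is $S$-Frostman, and let $\lambda$ be an $\alpha$-Frostman measure on
$\OO$. If $\beta<\kappa_d(\alpha)S$, then $\lambda(Z_\beta)=0$.
\end{proposition}

\begin{proof}
\emph{Choice of exponents.}
Define positive rational numbers by
\begin{equation}\label{eq:slopes}
 s_d\defeq S,\qquad
 s_j\defeq\frac{(j+1)\alpha}{1+j\alpha}\,s_{j+1}\quad(1\leq j<d).
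\end{equation}
Then $\alpha s_1=\kappa_d(\alpha)S$. Choose $\tau$ so that all the numbers
\begin{equation*}
 \frac1{j\tau}\qquad\text{and}\qquad N_j\defeq\frac1{j\tau s_j},
 \qquad1\leq j\leq d,
\end{equation*}
are positive integers. Below, $C$ may change from line to line. It depends
only on $q,d,S,\alpha,\tau$, and the two Frostman constants.

Fix $k\geq2$. The letters $a,b,e,e'$ denote integers in $[0,k]$. The first
two are depths in the target, and the last two are depths in the
parameter. For a ball $B\subset\OO$, put
\begin{equation*}
 Q(B,a)\defeq\frac1{|B|}\int_BQ_a(f(t))\,dt,\qquad
 \Phi_j(B,a)\defeq\frac{|B|}{\lambda(B)}\,q^{a/j}\,Q(B,a)^{N_j}.
\end{equation*}
The second quantity is used only when $\lambda(B)>0$. For $r$ in the
support of $\lambda$, write $B_e(r)\defeq r+\pi^e\OO$.

\emph{Comparison of two parameter scales.}
Suppose that $j<d$ and $a/(j+1)\leq e'\leq e$. Let $B'\subset\OO$ be a
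ball of depth $e'$ with $\lambda(B')>0$. The function
$\sum_{b=0}^kQ_b(f(t))/Q(B',b)$ has average $k+1$ on $B'$. Hence some
$t_0\in B'$ satisfies
\begin{equation*}
 Q_b(f(t_0))\leq(k+1)Q(B',b)\qquad\text{for all }b.
\end{equation*}
In the polynomial $u\mapsto f(t_0+\pi^{e'}u)$, the coefficient of $u^i$ is
divisible by $\pi^{ie'}$. As $(j+1)e'\geq a$, the terms of degree greater
than $j$ vanish modulo $\pi^a$. Deleting them does not change any moment
$Q_b$ with $b\leq a$. We may therefore apply
Proposition~\ref{prop:moments} in degree $j$, with $N=N_j$. Together with
Jensen's inequality on each ball $B\subset B'$ of depth $e$, this gives
\begin{equation*}
 \sum_{B\subset B'}|B|\,q^{a/j}Q(B,a)^{N_j}
 \leq q^{a/j}\int_{B'}Q_a(f(t))^{N_j}\,dt
 \leq k^C|B'|\max_{b\leq a}q^{b/j}Q(B',b)^{N_j}.
\end{equation*}
It follows that
\begin{equation*}
 \int_{B'}\Phi_j(B_e(r),a)\,d\lambda(r)
 \leq k^C\lambda(B')\max_{b\leq a}\Phi_j(B',b).
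\end{equation*}
Dividing by the maximum and summing over $B'$, we obtain
\begin{equation}\label{eq:local}
 \int\frac{\Phi_j(B_e(r),a)}{\max_{b\leq a}\Phi_j(B_{e'}(r),b)}
 \,d\lambda(r)\leq k^C .
\end{equation}

For $j=d$, we apply Proposition~\ref{prop:moments} to $f$ itself. The
Frostman condition gives $Q_b(f(0))\leq Cq^{-\tau Sb}$. Since
$\tau SN_d=1/d$, we have $q^{b/d}Q_b(f(0))^{N_d}\leq C$. Using Jensen's
inequality as before, we find that for all $a$ and $e$,
\begin{equation}\label{eq:global}
 \int\Phi_d(B_e(r),a)\,d\lambda(r)\leq k^C .
\end{equation}

\emph{Pointwise inequalities.}
For $r$ in the support of $\lambda$, put
\begin{equation*}
 g(e)\defeq\log\frac{\lambda(B_e(r))}{|B_e(r)|}\leq(1-\alpha)e+C,
\end{equation*}
and define
\begin{equation}\label{eq:defect}
 D_j(a,e)\defeq js_j\log\Phi_j(B_e(r),a)
 =s_j\bigl(a-jg(e)\bigr)+\frac1\tau\log Q(B_e(r),a).
\end{equation}
There are at most $d(k+1)^3$ instances of \eqref{eq:local} and
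\eqref{eq:global}. By Markov's inequality, every $r$ outside a set
$\Omega_k$ with $\lambda(\Omega_k)\leq k^{-2}$ satisfies
\begin{align}
 D_d(a,e)&\leq C\log k&&\text{for all }a,e,\label{eq:A}\\
 D_j(a,e)&\leq\max_{b\leq a}D_j(b,e')+C\log k
 &&\text{if }j<d\text{ and }\tfrac a{j+1}\leq e'\leq e.\label{eq:B}
\end{align}
We also need to compare consecutive degrees. By \eqref{eq:slopes},
\begin{equation*}
 s_{j+1}-s_j=\frac{(1-\alpha)s_{j+1}}{1+j\alpha},\qquad
 (j+1)s_{j+1}-js_j=\frac{(j+1)s_{j+1}}{1+j\alpha}.
\end{equation*}
The last term of \eqref{eq:defect} does not depend on $j$. Therefore
\begin{equation}\label{eq:C}
 D_j(a,e)-D_{j+1}(a,e)
 =\frac{s_{j+1}}{1+j\alpha}\bigl((j+1)g(e)-(1-\alpha)a\bigr).
\end{equation}

\emph{Passing from degree $j$ to degree $j+1$.}
Fix $r\notin\Omega_k$ and $j<d$. We claim that
\begin{equation}\label{eq:descent}
 \max_{a,e}D_j(a,e)\leq\max_{a,e}D_{j+1}(a,e)+C\sqrt k\log k .
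\end{equation}
Call a pair $(a,e)$ \emph{terminal} if $(j+1)e\leq a+j+\sqrt k$. For a
terminal pair, \eqref{eq:C} and the upper bound on $g(e)$ give
\begin{equation*}
 D_j(a,e)\leq D_{j+1}(a,e)+C\sqrt k .
\end{equation*}
If $(a,e)$ is not terminal, put $e'\defeq\lceil a/(j+1)\rceil$. Then
$(j+1)e'\leq a+j$, and so $e'<e$. By \eqref{eq:B}, there is $b\leq a$ with
$D_j(a,e)\leq D_j(b,e')+C\log k$. If $(b,e')$ is again not terminal, then
\begin{equation*}
 b+j+\sqrt k<(j+1)e'\leq a+j,
\end{equation*}
so $b<a-\sqrt k$. Repeating this step, we reach a terminal pair after at
most $\sqrt k+1$ steps. This proves \eqref{eq:descent}.

\emph{Conclusion.}
By \eqref{eq:A} and \eqref{eq:descent}, we have
$D_1(k,k)\leq C\sqrt k\log k$. The class $[f(t)]_k$ depends only on $f$
and $[t]_k$, so $Q(B_k(r),k)=Q_k(f(r))$. Moreover,
$k-g(k)\geq\alpha k-C$. Thus \eqref{eq:defect} gives
\begin{equation*}
 \frac1\tau\log Q_k(f(r))\leq-\kappa_d(\alpha)Sk+C\sqrt k\log k
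 \qquad(r\notin\Omega_k).
\end{equation*}
By Borel--Cantelli, $\lambda$-almost every $r$ satisfies this for all
large $k$. For such $r$, the bound
$m_k(r)\leq q^{\tau\beta k}Q_k(f(r))$ shows that $m_k(r)$ decays
exponentially. Hence $r\notin Z_\beta$.
\end{proof}

\subsection*{Small image dimensions}
The second term in \eqref{eq:main} comes from interpolation. For linear
projections of the real plane, the corresponding threshold $1/2$ was
established by D.~M.~Oberlin \cite{Oberlin}.

\begin{proposition}[The interpolation estimate]
\label{prop:interpolation}
Let $f$ and $\lambda$ be as in Proposition~\ref{prop:multiscale}. If
$\beta<S/(d+1)$, then $\lambda(Z_\beta)=0$.
\end{proposition}

\begin{proof}
Choose $\varepsilon>0$ with $(d+1)\beta<(1-d\varepsilon)S$. By Fubini's
theorem and Jensen's inequality,
\begin{equation*}
 \Bigl(\int m_k\,d\lambda\Bigr)^{d+1}
 \leq\int\Pr\bigl(f(r_i)\in K_k(r_i)\text{ for }0\leq i\leq d\bigr)
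 \,d\lambda^{d+1}(r_0,\dots,r_d).
\end{equation*}
The tuples with two entries within distance $q^{-\varepsilon k}$ have
measure $O(q^{-\alpha\varepsilon k})$. For any other tuple, Lagrange
interpolation gives $f(0)=\sum_ic_if(r_i)$, where the $c_i$ depend only on
the tuple and $|c_i|\leq q^{d\varepsilon k}$. Each $K_k(r_i)$ consists of
at most $q^{\beta k}$ balls. The event in the integrand therefore confines
$f(0)$ to at most $q^{(d+1)\beta k}$ balls of radius
$q^{-(1-d\varepsilon)k}$, and its probability is
$O(q^{(d+1)\beta k-(1-d\varepsilon)Sk})$. Thus $\int m_k\,d\lambda$ decays
exponentially, and $\sum_km_k$ is finite $\lambda$-almost everywhere.
\end{proof}

\subsection*{The dimension bounds}
It remains to choose the random polynomial and the measure $\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:main} fails. By continuity, there are rational
numbers $0<\alpha'<\alpha$ and $0<S<S_*$, and a number $\beta$, such that
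\begin{equation*}
 \sigma<\beta<\max\Bigl\{\kappa_d(\alpha'),\frac1{d+1}\Bigr\}S .
\end{equation*}
Choose $r_0$ with $\dimH P_{r_0}(\mathcal E)>S$. By countable stability,
there is a bounded analytic set $\mathcal E'\subset\mathcal E$ with
$\dimH P_{r_0}(\mathcal E')>S$. For the same reason, there is an integer
$h$ for which
\begin{equation*}
 T\defeq\{t\in\OO:r_0+\pi^{-h}t\in\Exc_\sigma(\mathcal E)\}
\end{equation*}
has dimension greater than $\alpha'$. Take $h'$ so large that
\begin{equation*}
 f_v(t)\defeq\pi^{h'}P_{r_0+\pi^{-h}t}(v)
\end{equation*}
is integral for every $v\in\mathcal E'$. By (F1) and (F2), there is a
random $v\in\mathcal E'$ for which the law of $f_v(0)$ is $S$-Frostman.
Let $f=f_v$.

For $t\in T$, the vector $f(t)$ lies in a set of dimension at most
$\sigma<\beta$. Lemma~\ref{lem:heavy} gives $T\subset Z_\beta$. Hence the
Borel set $Z_\beta$ has dimension greater than $\alpha'$, and it carries
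an $\alpha'$-Frostman measure by (F1). This contradicts
Proposition~\ref{prop:multiscale} or
Proposition~\ref{prop:interpolation}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
The last assertion is immediate from \eqref{eq:main}. For the other two,
we may assume that $\alpha=\dimH\Exc_\sigma(\mathcal E)$ is positive. With
$x\defeq1/\alpha-1$, we have
$\kappa_d(\alpha)=\prod_{j=1}^d(1+x/j)^{-1}$. Thus
$\sigma/S_*\geq\exp(-L_dx)$, which is \eqref{eq:nonlinear}. Keeping the
first factor, which equals $\alpha$, we also get
\begin{equation*}
 \frac\sigma{S_*}\geq\alpha\exp\bigl(-(L_d-1)x\bigr)
 \geq\alpha\bigl(1-(L_d-1)x\bigr)=1-L_d(1-\alpha).
\end{equation*}
This is \eqref{eq:linear}.
\end{proof}

\section{Entropy and the curved Furstenberg theorem}
\label{sec:furstenberg}

In Theorem~\ref{thm:furstenberg}, different curves may use different
parameters, so we cannot evaluate many independent curves at a common
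parameter. The reduction of the degree on small balls is still available,
and Shannon entropy is a convenient way to record it. We write $H$ for
entropy to base $q$. In the next two statements, $k\geq2$, and $C$ depends
only on $q$, the target dimension, and the degree.

\subsection*{Entropy inequalities}
We begin with the entropy form of the maximal inequality.

\begin{lemma}[One parameter scale]
\label{lem:entropy}
Let $f:\RR_k\to\RR_k^n$ be a random polynomial map of degree at most $j$,
and let $t$ be a random element of $\RR_k$, possibly dependent on $f$.
Then
\begin{equation*}
 H(t,f(t))\geq H(f(0))+H(t\mid f)-jn\bigl(k-H(t\mid f)\bigr)-C\log k .
\end{equation*}
\end{lemma}

\begin{proof}
For a finite-valued random variable $Y$ and a function $\psi\geq0$,
Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
 H(Y)+\EE\log\psi(Y)\leq\log\sum_y\psi(y).
\end{equation}
Let $\rho=jn+1$, and define $\varphi\geq0$ by letting $\varphi^\rho$ be
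the probability mass function of $(t,f(t))$. Apply \eqref{eq:gibbs} to
$t$, conditionally on $f$, with $\psi(u)=\varphi(u,f(u))$. Averaging over
$f$ gives
\begin{equation*}
 H(t\mid f)-\rho^{-1}H(t,f(t))\leq k+\EE\log\mathcal M\varphi(f(0)).
\end{equation*}
Next apply \eqref{eq:gibbs} to $f(0)$, with
$\psi=(\mathcal M\varphi)^\rho$. By Lemma~\ref{lem:maximal},
\begin{equation*}
 H(f(0))+\rho\,\EE\log\mathcal M\varphi(f(0))\leq-k+C\log k .
\end{equation*}
Multiply the first inequality by $\rho$ and add the second.
\end{proof}

The right-hand side in the lemma increases with $H(t\mid f)$. The lemma
therefore remains true if we condition instead on any random variable
that determines $f$.

\begin{proposition}[All parameter scales]
\label{prop:entropy}
Let $f:\RR_k\to\RR_k^n$ be a random polynomial map of degree at most $d$,
and let $t$ be a random element of $\RR_k$. Put
$g(e)\defeq e-H([t]_e\mid f)$ for $0\leq e\leq k$. Then
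\begin{equation*}
 H(t,f(t))\geq H(f(0))+H(t\mid f)
 -n\sum_{j=1}^dg\bigl(\lceil k/j\rceil\bigr)-C\log k .
\end{equation*}
\end{proposition}

\begin{proof}
Let $U$ be uniform in $\RR_k$ and independent of $(f,t)$. Put
\begin{equation*}
 t_e\defeq t+\pi^eU,\qquad
 \Psi(e)\defeq H(t_e,f(t_e))-H(t_e\mid f).
\end{equation*}
Then $t_k=t$ and $H(t_e\mid f)=k-g(e)$. Since $g(0)=0$,
Lemma~\ref{lem:entropy} gives $\Psi(0)\geq H(f(0))-C\log k$.

Let $e'\leq e$, and suppose that either $j=d$ or $(j+1)e'\geq k$. We claim
that
\begin{equation}\label{eq:entropy-step}
 \Psi(e)\geq\Psi(e')-jn\bigl(g(e)-g(e')\bigr)-C\log k .
\end{equation}
Put $B\defeq[t]_{e'}$, which is a function of $t_e$ and also of $t_{e'}$.
Condition on one value of $B$, and write $H_B$ for the resulting
entropies. Fix $r\in\RR_k$ in this class. Choose $u\in\RR_k$ uniformly
among the $q^{e'}$ solutions of $t_e=r+\pi^{e'}u$, and put
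$f_r(Y)\defeq f(r+\pi^{e'}Y)$. The map $f_r$ has degree at most $j$ over
$\RR_k$, and
\begin{equation*}
 H_B(u,f_r(u))=H_B(t_e,f(t_e))+e',\qquad
 H_B(u\mid f)=H_B(t_e\mid f)+e'.
\end{equation*}
Lemma~\ref{lem:entropy}, applied to $(f_r,u)$, gives
\begin{equation*}
 H_B(t_e,f(t_e))-H_B(t_e\mid f)
 \geq H_B(f(r))-jn\bigl(k-e'-H_B(t_e\mid f)\bigr)-C\log k .
\end{equation*}
Given $B$, the variable $t_{e'}$ is uniform in its class and independent
of $f$. The average of $H_B(f(r))$ over $r$ is therefore
$H_B(t_{e'},f(t_{e'}))-H_B(t_{e'}\mid f)$.

Now average over $B$. The two entropy differences become
$\Psi(e)-H(B)+H(B\mid f)$ and $\Psi(e')-H(B)+H(B\mid f)$. Moreover,
\begin{equation*}
 k-e'-H(t_e\mid f,B)=k-e'-(k-g(e))+(e'-g(e'))=g(e)-g(e').
\end{equation*}
This proves \eqref{eq:entropy-step}.

Finally, let $e_j\defeq\lceil k/j\rceil$ for $1\leq j\leq d$, and let
$e_{d+1}\defeq0$. Add the inequalities \eqref{eq:entropy-step} for the
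pairs $(e,e')=(e_j,e_{j+1})$. The result follows from the identity
$\sum_{j=1}^dj(g(e_j)-g(e_{j+1}))=\sum_{j=1}^dg(e_j)$.
\end{proof}

\subsection*{From entropy to Hausdorff dimension}
The reparametrization and reversal in the first step below follow
\cite[Sections~3 and~5]{Lou}.

\begin{proof}[Proof of Theorem~\ref{thm:furstenberg}]
\emph{Reduction to graphs.}
Let $W$ be the set of leading coefficients of the maps
$t\mapsto\gamma_\omega(ut)$, where $\omega\in V$ and $u\in F^\times$.
Since $d\neq0$ in $F$, Hensel's lemma shows that the $d$th powers have
finite index in $F^\times$. The cone $\{v\neq0:[v]\in V\}$ is thus a
finite union of dilates of $W$. Applying (F3) in projective charts, we get
$\dimH W=\dimH V+1$.

For each $w\in W$, choose one of these maps with leading coefficient $w$,
and call it $\gamma_w$. The polynomial $r^d\gamma_w(1/r)$ has degree at
most $d$ and takes the value $w$ at $0$. Its graph meets
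\begin{equation*}
 X_0\defeq\{(r,r^dx):r\in F^\times,\ x\in E\}
\end{equation*}
over a set of parameters of dimension at least $\alpha$. The set $X_0$ is
a locally Lipschitz image of $F^\times\times E$, so
$\dimH X_0\leq\dimH E+1$ by (F3).

Fix $0<\alpha'<\alpha$, $0<S<\dimH V+1$, and $\beta>\dimH E+1$. Split $W$
into countably many parts, according to a ball around $0$ in which the
parameter set has dimension greater than $\alpha'$, a bound for the
coefficients, and a lower bound for the $\alpha'$-content of the
parameter set in that ball. One part has dimension greater than $S$. After
dilating the parameter and the target, we obtain $c>0$ and sets
$X\subset\OO^{1+n}$ and $Y\subset\OO^n$ with
\begin{equation*}
 \dimH X<\beta,\qquad\HH^S_\infty(Y)\geq c .
\end{equation*}
Moreover, each $y\in Y$ has an integral polynomial map $f_y$ of degree at
most $d$ with
\begin{equation*}
 f_y(0)=y,\qquad
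 \HH^{\alpha'}_\infty\{t\in\OO:(t,f_y(t))\in X\}\geq c .
\end{equation*}

\emph{Choice of a scale.}
Let $k_0\geq2$. Cover $X$ by balls of depth at least $k_0$, using at most
$q^{\beta k}$ balls of each depth $k$. Let $X_k$ be the union of those of
depth $k$, and put
\begin{equation*}
 T_{y,k}\defeq\{t\in\OO:(t,f_y(t))\in X_k\},\qquad
 Y_k\defeq\{y\in Y:\HH^{\alpha'}_\infty(T_{y,k})\geq ck^{-2}\}.
\end{equation*}
Since $\sum_{k\geq2}k^{-2}<1$, the sets $Y_k$ cover $Y$. For the same
reason, some $k\geq k_0$ satisfies $\HH^S_\infty(Y_k)\geq ck^{-2}$. Fix
this $k$. The constants below do not depend on it.

Apply (F1) to the union of the balls of depth $k$ that meet $Y_k$, and
move the mass of each ball to one point of $Y_k$ in it. This gives a
finite-valued random $y\in Y_k$ with
\begin{equation*}
 \Pr([y]_b=x)\leq Ck^2q^{-Sb}\qquad(0\leq b\leq k,\ x\in\RR_b^n).
\end{equation*}
Given $y$, choose $t$ according to the $\alpha'$-Frostman measure that
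(F1) provides on the compact set $T_{y,k}$. Then
\begin{equation}\label{eq:parameter-entropy}
 H([t]_e\mid y)\geq\alpha'e-C\log k\qquad(0\leq e\leq k).
\end{equation}

\emph{Projection and entropy.}
Put $m\defeq\lceil\dimH V\rceil+1$, so that $m\geq S$. By
Lemma~\ref{lem:random} with $\tau=1$, some $m\times n$ matrix $\Xi$ over
$\OO$ satisfies $Q_k(\Xi y)\leq Ck^3q^{-Sk}$. Jensen's inequality gives
\begin{equation*}
 H([\Xi y]_k)\geq-\log Q_k(\Xi y)\geq Sk-C\log k .
\end{equation*}
Apply Proposition~\ref{prop:entropy} to the reductions of $\Xi f_y$ and
$t$ modulo $\pi^k$. By \eqref{eq:parameter-entropy}, we have
$g(e)\leq(1-\alpha')e+C\log k$. Since $(t,f_y(t))\in X_k$, the pair
$([t]_k,[\Xi f_y(t)]_k)$ takes at most $q^{\beta k}$ values. Therefore
\begin{equation*}
 \beta k\geq Sk+\alpha'k-mL_d(1-\alpha')k-C\log k .
\end{equation*}
Divide by $k$ and let $k_0\to\infty$. Then let $\beta\downarrow\dimH E+1$,
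$S\uparrow\dimH V+1$, and $\alpha'\uparrow\alpha$.
\end{proof}

\section{Sharpness examples}
\label{sec:examples}

We prove the two parts of Proposition~\ref{prop:sharpness}. The first
example is a local-field version of the graph of the trace map, which is
familiar from the direction problem over finite fields. The second adapts
the rational-approximation examples of Kaufman and Mattila \cite{KM}.

\begin{proof}[Proof of Proposition~\ref{prop:sharpness}\textup{(a)}]
Let $F_0$ be the subfield. The absolute value of $F$ restricts to the
$m$th power of the normalized absolute value of $F_0$. Hence an affine
$F_0$-subspace of $F^n$ of dimension $i$ has Hausdorff dimension $i/m$.

Choose a nonzero $F_0$-linear map $\ell:F\to F_0$, let it act on vectors
coordinatewise, and put
\begin{equation*}
 \mathcal E\defeq\{(x,\ell(x)):x\in F^n\}.
\end{equation*}
Then $P_0(\mathcal E)=F^n$. If $\ell(r)=-1$, then $\ell(x+r\ell(x))=0$ for
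every $x$. In that case $P_r(\mathcal E)$ lies in $(\ker\ell)^n$, which
has dimension $\sigma$. These parameters form a set of dimension
$1-1/m=\sigma/S_*$. The opposite inequality is \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharpness}\textup{(b)}]
Fix a large integer $l_0$. Put $k_0\defeq0$ and, for $l\geq1$,
\begin{equation*}
 u_l\defeq(l+l_0)!,\qquad k_l\defeq k_{l-1}+(d+1)u_l,\qquad
 e_l\defeq2\lfloor\alpha k_l/2\rfloor,\qquad T_l\defeq p^{e_l/2}.
\end{equation*}
As $l\to\infty$, we have $k_{l-1}=o(k_l)$ and $\log k_l=o(k_{l-1})$. We
take $l_0$ so large that $T_l\geq4p^{k_{l-1}+1}$ for every $l$.

\emph{The coefficient set.}
Let $\mathcal F$ be the compact set of scalar polynomials
\begin{equation}\label{eq:example}
 f(r)=\sum_{l\geq1}p^{k_{l-1}}\sum_{j=0}^dx_{l,j}(r+p^{u_l})^j,
 \qquad x_{l,j}\in\{0,1,\dots,p^{u_l}-1\},
\end{equation}
and let $\mathcal E$ be the coefficient set of $\mathcal F^n$. At $r=0$,
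the integers $x_{l,j}$ occupy consecutive blocks of $p$-adic digits.
Hence $P_0(\mathcal E)=\Z_p^n$.

Let $R$ be the set of $r\in\Z_p$ such that, for every $l$, there are
integers $1\leq x,y\leq T_l$ with $p\nmid y$ and
\begin{equation*}
 r+p^{u_l}\equiv x/y\pmod{p^{k_l}}.
\end{equation*}
Fix $r\in R$, and reduce \eqref{eq:example} modulo $p^{k_l}$. The terms of
index greater than $l$ vanish, and the sum of those of smaller index takes
at most $p^{k_{l-1}}$ values. After multiplication by the unit $y^d$, the
inner sum of index $l$ is congruent to an integer in
$[0,(d+1)p^{u_l}T_l^d)$. Thus $P_r(\mathcal E)$ meets at most
\begin{equation*}
 \bigl((d+1)p^{k_{l-1}+u_l}T_l^d\bigr)^n=p^{(\sigma+o(1))k_l}
\end{equation*}
balls of depth $k_l$. It follows that $R\subset\Exc_\sigma(\mathcal E)$.

\emph{The dimension of the parameter set.}
We construct a Cantor subset of $R$, starting from $\Z_p$. Suppose that a
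ball of depth $k_{l-1}$ has been chosen. Take a prime
$y\in(T_l/2,T_l]$, and an integer $1\leq x\leq T_l/2$ for which
$x/y-p^{u_l}$ belongs to this ball. The last condition prescribes $x$
modulo $p^{k_{l-1}}$. By Chebyshev's estimate for primes, there are at
least
\begin{equation*}
 M_l\defeq\bigl\lceil c\,p^{e_l-k_{l-1}}/e_l\bigr\rceil
\end{equation*}
such pairs, where $c>0$ depends only on $p$. Two different pairs satisfy
$0<|xy'-x'y|_\infty<p^{e_l}$, where $|\cdot|_\infty$ is the usual absolute
value. The fractions are therefore distinct modulo $p^{e_l}$. Keep $M_l$
of the balls of depth $k_l$ centered at the points $x/y-p^{u_l}$, and
divide the mass equally among them. In the limit, we obtain a probability
measure $\lambda$ on $R$.

Each ball kept at stage $l$ has mass
$\mu_l\leq M_l^{-1}=p^{-(\alpha-o(1))k_l}$. Let $B$ be a ball of depth
$e$, with $k_{l-1}\leq e\leq k_l$. If $e\geq e_l$, then $B$ contains at
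most one ball from stage $l$, so $\lambda(B)\leq\mu_l$. If $e<e_l$, then
it contains at most $p^{e_l-e}$ of them, so
\begin{equation*}
 \lambda(B)\leq p^{e_l-e}\mu_{l-1}/M_l
 \leq c^{-1}e_l\,p^{-(e-k_{l-1})}\mu_{l-1}.
\end{equation*}
Since $\log e_l=o(k_{l-1})$, both cases give
$\lambda(B)\leq p^{-(\alpha-o(1))e}$. The mass distribution principle
yields $\dimH R\geq\alpha$.
\end{proof}

\begin{remark}[What remains open]
\label{rem:open}
Let $c_d(F)$ be the least constant that can replace $L_d$ in
\eqref{eq:linear}, for all $n$ and $\mathcal E$ and all $\sigma$ for which
the exceptional set has positive dimension. A linear family is also a
family of degree at most $d$. Our results therefore give
\begin{equation*}
 \tfrac12\leq c_d(\Q_p)\leq L_d,\qquad
 1\leq c_d(F)\leq L_d\quad\text{for every other }F .
\end{equation*}
We do not know whether $c_d(F)$ is bounded in $d$. Our proof allows a
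separate loss in each of the ranges $\delta^{1/j}\leq\rho\leq
\delta^{1/(j+1)}$ of parameter radii. To remove the factor $L_d$, one
would have to show that these losses cannot all occur for the same family.
\end{remark}

\end{document}
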